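\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amssymb,amsmath}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A Short Proof of the Integral Condition for the Alpha,[a,b] Stochastic Orders: One Threshold vs.\ Many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
Light and Perlroth showed that a family of integral inequalities with $n$ thresholds implies dominance in their $n,[a,b]$-concave stochastic order. In this paper we give a short, self-contained proof. We divide the utility shortfall $u(b)-u(x)$ by a power of $b-x$ and observe that the quotient is convex, which reduces the theorem to the elementary argument for second order stochastic dominance. No approximation scheme or multinomial expansion is needed. The proof uses a single threshold and applies to every real exponent. We also correct the rounding in the original statement for non-integer $\alpha$, and we identify the maximal generator of the order that the inequalities define.
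\end{quote}

\section{Introduction}

A stochastic order is most useful when it can be verified without examining each utility function in its definition. For second order stochastic dominance (SOSD), it is enough to examine the hinge functions $(c-x)_+:=\max\{c-x,0\}$, one for each threshold $c$ \citep{hadar,rothschild}.

\cite{lp}, henceforth LP, introduced the $\alpha,[a,b]$-concave stochastic orders, which can rank a safe lottery above a risky lottery with a higher mean. These orders are generated by the increasing functions $u$ for which $(u(b)-u(x))^{1/\alpha}$ is convex. The main general theorem of LP, their Proposition 3, gives a verifiable sufficient condition: for an integer $\alpha=n$, it is enough to compare the expectations of all products of $n$ hinge functions.\footnote{Numbered references to LP are to the arXiv version.} Their proof constructs sums of hinges that converge uniformly to $(u(b)-u)^{1/n}$, expands the $n$-th power of each sum by the multinomial theorem, and passes to the limit.

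In this paper we prove the theorem from a different observation:
\[
\text{if $(u(b)-u(x))^{1/n}$ is convex, then so is }\ \frac{u(b)-u(x)}{(b-x)^{n-1}}.
\]
We move the factor $(b-x)^{n-1}$ into the two distributions. What remains is a comparison of two measures on a convex function, and for this single hinges suffice. Products of hinges never have to be formed, and $n$ does not have to be an integer.

One point in the original statement needs correction. It is printed for real $\alpha$ with $n=\lceil\alpha\rceil$, and in that form it is false for every non-integer $\alpha$ (Example \ref{ex:round}). We prove the implication for all $\alpha\ge n$, which is exactly the range in which it is true. We also give a test of the same kind for each real exponent.

The tools we use are classical. The representation of convex functions by hinges goes back at least to \cite{hlp}. LP use a discrete form of it that they attribute to \cite{russell}, while we obtain it from the layer cake formula \citep[Theorem 1.13]{lieb}. The convexity of the quotient is an instance of the convexity of perspective functions \citep[Section 3.2.6]{boyd}. Both facts are proved below in the form needed. Products of a power and a convex function belong to the theory of generalized convexity of \cite{karlin}, and they are studied under the name $N$-quasiconvex functions by \cite{abramovich}. Our contribution is to notice that the utility functions of LP have this form, and that this explains their theorem.

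The closest later work is \cite{lp2}, which characterizes the order obtained when all $n$ thresholds are equal. The generator there also restricts the signs of the higher derivatives of $u$, so that result does not cover the class considered here. We know of no earlier proof of LP's theorem other than their own.

Section \ref{sec:order} states the theorem and its consequences, Section \ref{sec:app} applies it to savings, and Section \ref{sec:con} concludes. Appendix \ref{app:max} describes the maximal generator. The proofs are in Appendix \ref{app:proofs}, beginning with the proof of the theorem, which depends on no other result in this paper or in LP.

\subsection{A motivating example: A non-integer exponent}

Let $[a,b]=[0,100]$ and $\alpha=3/2$. Suppose that $F$ pays $75$ for sure, while $G$ pays $0$ with probability $1/8$ and $100$ otherwise. This is a case of LP's Example 1, so $F$ dominates $G$ in the $3/2,[0,100]$-concave order. No test with an integer number of hinges can certify this. The test with one hinge fails because $G$ has the higher mean, and the tests with two or more hinges are not valid for $\alpha=3/2$.

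Our test compares the expectations of $(c-x)_+\sqrt{100-x}$. Here it reads
\[
5(c-75)_+\le \tfrac{10}{8}\,c\qquad\text{for all }c\in[0,100],
\]
which is true.

\section{The $\alpha,[a,b]$-concave order and a weighted test}\label{sec:order}

Throughout, $a<b$ are real numbers, $F$ and $G$ are distributions on $[a,b]$, and integrals with respect to measures are taken over the closed interval. Monotonicity is meant in the weak sense, and $0^0=1$. The first two definitions are due to LP.

\begin{definition}
For $\alpha\ge1$, let $\mathcal I_{\alpha,[a,b]}$ be the set of increasing functions $u:[a,b]\to\mathbb R$ such that $(u(b)-u(x))^{1/\alpha}$ is convex. We write $F\succeq_{\alpha,[a,b]-I}G$ if $\int u\,dF\ge\int u\,dG$ for all $u\in\mathcal I_{\alpha,[a,b]}$.
\end{definition}

\begin{definition}
For a positive integer $n$, we write $F\succeq_{n,[a,b]-S}G$ (the sufficient order) if
\[
\int\prod_{i=1}^n(c_i-x)_+\,dF(x)\le\int\prod_{i=1}^n(c_i-x)_+\,dG(x)\qquad\text{for all }c_1,\dots,c_n\in[a,b].
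\]
\end{definition}

We will need only the inequalities with $c_2=\dots=c_n=b$. These make sense for any real exponent.

\begin{definition}
For a real $\beta\ge1$, we write $F\succeq_{\beta,[a,b]-W}G$ (the weighted order) if
\[
\int(c-x)_+(b-x)^{\beta-1}\,dF(x)\le\int(c-x)_+(b-x)^{\beta-1}\,dG(x)\qquad\text{for all }c\in[a,b].
\]
\end{definition}

\textbf{The main result.} The second assertion below is the theorem of LP.

\begin{proposition}\label{prop:main}
Let $1\le\beta\le\alpha$ be real numbers. Then $F\succeq_{\beta,[a,b]-W}G$ implies $F\succeq_{\alpha,[a,b]-I}G$. In particular, $F\succeq_{n,[a,b]-S}G$ implies $F\succeq_{\alpha,[a,b]-I}G$ for every positive integer $n\le\alpha$.
\end{proposition}

The proof has two steps. The first shows that $(u(b)-u(x))/(b-x)^{\beta-1}$ is convex, by writing $r\mapsto r^\beta$ as the maximum of its tangent lines. The second is the usual argument for SOSD. So the general case costs one identity more than the case $\alpha=1$. The proof also covers the members of $\mathcal I_{\alpha,[a,b]}$ that jump at $a$, to which LP's uniform approximation does not apply.

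\textbf{The range of exponents.} The restriction $n\le\alpha$ cannot be relaxed. The two lotteries below are again taken from LP's Example 1.

\begin{example}\label{ex:round}
Let $n$ be an integer with $1\le\alpha<n$. Let $F$ pay $(a+b)/2$ for sure, and let $G$ pay $a$ with probability $2^{-n}$ and $b$ otherwise. Then $F\succeq_{n,[a,b]-S}G$ holds, but $F\succeq_{\alpha,[a,b]-I}G$ fails.
\end{example}

Hence $\lceil\alpha\rceil$ in LP's Proposition 3 should read $\lfloor\alpha\rfloor$. The integer case is unaffected. The slip is in the passage to non-integers, where the nesting of the sets $\mathcal I_{\alpha,[a,b]}$ is applied in the wrong direction.

\textbf{One threshold is enough.} Nothing was lost by setting $n-1$ of the thresholds equal to $b$.

\begin{proposition}\label{prop:equiv}
For every positive integer $n$, we have $F\succeq_{n,[a,b]-S}G$ if and only if $F\succeq_{n,[a,b]-W}G$.
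\end{proposition}

For $n=2$, Proposition 4 of LP describes the sufficient order by two families of inequalities. We recover this description and find that the second family is redundant.

\begin{corollary}\label{cor:two}
Let $D(c)=\int_a^c(F(z)-G(z))\,dz$. Then $F\succeq_{2,[a,b]-S}G$ if and only if
\begin{equation}\label{eq:two}
(b-c)D(c)+2\int_a^cD(z)\,dz\le0\qquad\text{for all }c\in[a,b].
\end{equation}
Moreover, (\ref{eq:two}) implies that $\int_a^cD(z)\,dz\le0$ for all $c\in[a,b]$.
\end{corollary}

\section{Application: Precautionary saving}\label{sec:app}

The leading application in LP is the following two-period problem. An agent with wealth $w>0$ saves $s\in[0,w]$ at a gross return $R>0$, and later receives an income $y\in[0,\bar y]$ with distribution $F$. Put $b=Rw+\bar y$. The utility function $v$ is strictly concave and continuously differentiable on $[0,\max\{w,b\}]$. Let $g(F)$ be the unique maximizer of
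\[
h(s,F)=v(w-s)+\int v(Rs+y)\,dF(y).
\]
The next result is LP's Proposition 5 when $\alpha=\beta=2$. The comparative statics argument is essentially theirs, and Proposition \ref{prop:main} supplies a test for every exponent.

\begin{proposition}\label{prop:save}
Let $1\le\beta\le\alpha$, let $F$ and $G$ be supported in $[0,\bar y]$, and suppose that $-v'\in\mathcal I_{\alpha,[0,b]}$. If $F\succeq_{\alpha,[0,b]-I}G$, and in particular if $F\succeq_{\beta,[0,b]-W}G$, then $g(G)\ge g(F)$.
\end{proposition}

Thus a sufficiently prudent agent saves at least as much under $G$, even when $G$ offers the higher expected income.

\section{Concluding Remarks}\label{sec:con}

The sufficient order of LP is the hinge test for SOSD, applied after each outcome $x$ is weighted by $(b-x)^{n-1}$. Their theorem holds because an $n,[a,b]$-concave utility shortfall stays convex when it is divided by this weight. This view removes the approximation and the expansion from the proof, and it extends the theorem to real exponents. The condition remains only a sufficient one, and we have not attempted an exact integral characterization of the $\alpha,[a,b]$-concave orders.

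\appendix

\section{Appendix: The maximal generator}\label{app:max}

Following \cite{muller}, the maximal generator of an order $\succeq$ is the set of bounded measurable $u$ such that $F\succeq G$ implies $\int u\,dF\ge\int u\,dG$. For the sufficient order with $n=2$, LP find a set that contains the maximal generator. The quotient used in our proof determines it exactly, for all $n$.

\begin{proposition}\label{prop:max}
Let $\beta\ge1$. The maximal generator of $\succeq_{\beta,[a,b]-W}$ consists of the functions $u$ that satisfy
\[
u(b)-u(x)=(b-x)^{\beta-1}\psi(x)\qquad\text{for all }x\in[a,b]
\]
for some convex $\psi:[a,b]\to[0,\infty)$ with $\psi(b)=0$. For $\beta=n$ this set is also the maximal generator of $\succeq_{n,[a,b]-S}$.
\end{proposition}

\section{Appendix: Proofs}\label{app:proofs}

\subsection{Proof of the main result}

\begin{proof}[Proof of Proposition \ref{prop:main}]
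The second assertion follows from the first by taking $\beta=n$ and $c_2=\dots=c_n=b$. For the first, define finite measures by $dP=(b-x)^{\beta-1}dF$ and $dQ=(b-x)^{\beta-1}dG$. The hypothesis is
\begin{equation}\label{eq:hyp}
\int(c-x)_+\,dP(x)\le\int(c-x)_+\,dQ(x)\qquad\text{for all }c\in[a,b].
\end{equation}
Fix $u\in\mathcal I_{\alpha,[a,b]}$ and put
\begin{equation}\label{eq:psi}
\psi(x)=\frac{u(b)-u(x)}{(b-x)^{\beta-1}}\quad\text{for }x<b,\qquad\psi(b)=0.
\end{equation}
Then $\psi\ge0$, and the desired inequality $\int u\,dF\ge\int u\,dG$ is the same as $\int\psi\,dP\le\int\psi\,dQ$.

\textbf{Step 1.} \emph{The function $\psi$ is convex.}

The function $\phi=(u(b)-u)^{1/\beta}$ is convex, being a nonnegative convex function raised to the power $\alpha/\beta\ge1$. On $[0,\infty)$, $r^\beta$ is the maximum of its tangent lines $\beta t^{\beta-1}r-(\beta-1)t^\beta$, $t\ge0$. Substituting $r=\phi(x)/(b-x)$ and multiplying by $b-x$ gives
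\[
\psi(x)=\max_{t\ge0}\left\{\beta t^{\beta-1}\phi(x)-(\beta-1)t^\beta(b-x)\right\}.
\]
This also holds at $x=b$, where both sides vanish. So $\psi$ is a maximum of convex functions.

\textbf{Step 2.} \emph{Every convex $\psi:[a,b]\to[0,\infty)$ with $\psi(b)=0$ satisfies $\int\psi\,dP\le\int\psi\,dQ$.}

Such a function is decreasing and continuous at $b$, since $0\le\psi(x)\le\frac{b-x}{b-z}\psi(z)$ for $z<x\le b$. Let $-\sigma$ be its right derivative on $(a,b)$. Then $\sigma$ is nonnegative and decreasing, so for $t>0$ the set $\{\sigma>t\}$ is an interval with endpoints $a$ and $c(t)$, where $c(t)=a$ if the set is empty. By Tonelli's theorem,
\[
\int_x^b\sigma(z)\,dz=\int_0^\infty\!\!\int_x^b\mathbf 1_{\{\sigma(z)>t\}}\,dz\,dt=\int_0^\infty(c(t)-x)_+\,dt .
\]
The left side equals $\psi(x)$ for $x>a$, and it equals $\psi(a+)$ for $x=a$. Hence, with $J=\psi(a)-\psi(a+)\ge0$,
\begin{equation}\label{eq:rep}
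\psi(x)=J\,\mathbf 1_{\{x=a\}}+\int_0^\infty(c(t)-x)_+\,dt\qquad\text{for all }x\in[a,b].
\end{equation}
Dividing (\ref{eq:hyp}) by $c-a$ and letting $c\downarrow a$ gives $P(\{a\})\le Q(\{a\})$. Now integrate (\ref{eq:rep}) against $P$ and against $Q$, exchange the integrals, and apply (\ref{eq:hyp}) at each $c(t)$.
\end{proof}

\textbf{Remark.} The approximation theorem on which LP's proof rests (their Theorem 1) is not used above, but it can be read off from (\ref{eq:rep}). If $\psi$ is continuous, then $J=0$. Since $c(\cdot)$ is decreasing, the sum of hinges $m^{-1/2}\sum_{j=1}^m(c(j/\sqrt m)-x)_+$ differs from $\psi(x)$ by at most $(b-a)/\sqrt m+\int_{\sqrt m}^\infty(c(t)-a)\,dt$. This bound does not depend on $x$ and tends to $0$.

\subsection{Proofs of the other results in Section \ref{sec:order}}

\begin{proof}[Proof of Example \ref{ex:round}]
For $c\in[a,b]$ we have $(c-\frac{a+b}2)_+\le\frac12(c-a)$. Multiplying $n$ such inequalities gives $F\succeq_{n,[a,b]-S}G$. However, $u(x)=-(b-x)^\alpha$ belongs to $\mathcal I_{\alpha,[a,b]}$, and
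\[
\int u\,dF=-2^{-\alpha}(b-a)^\alpha<-2^{-n}(b-a)^\alpha=\int u\,dG.
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
One direction is the choice $c_2=\dots=c_n=b$. For the other, fix $c_1,\dots,c_n\in[a,b]$ and let $p(z)=\prod_i(1-(b-c_i)z)_+$ for $z>0$. A product of nonnegative, decreasing, convex functions is convex. So $p$ is the supremum of a family of affine functions $A+Bz$. Consequently
\[
\psi(x):=\frac{\prod_i(c_i-x)_+}{(b-x)^{n-1}}=(b-x)\,p\Big(\frac1{b-x}\Big)
\]
is the supremum of the affine functions $A(b-x)+B$, and it is convex on $[a,b)$. As $0\le\psi(x)\le b-x$, setting $\psi(b)=0$ extends it continuously, and hence convexly, to $[a,b]$. Step 2 above, with $\beta=n$, gives the required inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
For $c\le d\le b$ and $x\in[a,b]$,
\[
(c-x)_+(d-x)_+=\int_a^c\mathbf 1_{\{x\le z\}}\big[(d-c)+2(c-z)\big]\,dz.
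\]
By Fubini's theorem, the integral of this function against $dF-dG$ is $(d-c)D(c)+2\int_a^cD(z)\,dz$. With $d=b$, this shows that (\ref{eq:two}) is the statement $F\succeq_{2,[a,b]-W}G$, so Proposition \ref{prop:equiv} gives the equivalence. Taking $d=c$ then gives the last assertion.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:app} and Appendix \ref{app:max}}

\begin{proof}[Proof of Proposition \ref{prop:save}]
By Proposition \ref{prop:main} we may assume that $F\succeq_{\alpha,[0,b]-I}G$. Fix $s\in[0,w]$ and let $u_s(y)=-v'(\min\{Rs+y,b\})$ for $y\in[0,b]$. This function is increasing. Also, $(u_s(b)-u_s(y))^{1/\alpha}$ is the decreasing convex function $(v'-v'(b))^{1/\alpha}$ composed with a concave function, so it is convex. Thus $u_s\in\mathcal I_{\alpha,[0,b]}$.

Since $Rs+y\le b$ for $y\in[0,\bar y]$, we obtain $\int v'(Rs+y)\,dF\le\int v'(Rs+y)\,dG$. Therefore $h(s,G)-h(s,F)$ is increasing in $s$. If $g(G)<g(F)$, then
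\[
h(g(F),G)-h(g(G),G)\ge h(g(F),F)-h(g(G),F)\ge0,
\]
which contradicts the uniqueness of the maximizer $g(G)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Functions of the stated form belong to the maximal generator by Step 2. Conversely, let $u$ belong to it, and define $\psi$ by (\ref{eq:psi}).

Let $\mu$ be a finitely supported signed measure on $[a,b]$ with $\int(c-x)_+\,d\mu\ge0$ for all $c\in[a,b]$. Define $d\nu=(b-x)^{1-\beta}d\mu$ on $[a,b)$, and choose $\nu(\{b\})$ so that $\nu$ has total mass zero. Then $d\nu=K(dG-dF)$ for some $K>0$ and some distributions $F$ and $G$. Because the hinges vanish at $b$, we have $F\succeq_{\beta,[a,b]-W}G$. Because $\psi$ also vanishes at $b$,
\[
\int\psi\,d\mu=\int(u(b)-u)\,d\nu=K\Big(\int u\,dF-\int u\,dG\Big)\ge0.
\]
Hinges are nonnegative and convex, so we may take $\mu=\delta_x$ and $\mu=\lambda\delta_x+(1-\lambda)\delta_y-\delta_{\lambda x+(1-\lambda)y}$ with $\lambda\in[0,1]$, where $\delta_x$ is the unit mass at $x$. These choices show that $\psi$ is nonnegative and convex. The last assertion follows from Proposition \ref{prop:equiv}.
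\end{proof}

\end{document}
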